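\documentclass[a4paper,UKenglish,cleveref,autoref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{A Short Proof of the Factorization Theorem for Forest Algebras}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Tree languages}
\keywords{Forest Algebra, Factorization Forest, Green's Relations, Ramsey Split}

\usepackage{amsmath,amssymb}

\newcommand{\mj}{\mathcal J}
\newcommand{\mr}{\mathcal R}
\newcommand{\ml}{\mathcal L}
\newcommand{\eqJ}{\mathrel{\mathcal J}}
\newcommand{\eqR}{\mathrel{\mathcal R}}
\newcommand{\eqL}{\mathrel{\mathcal L}}
\newcommand{\nodeB}{\mathfrak B}
\newcommand{\nodeC}{\mathfrak C}
\newcommand{\nodeI}{\mathfrak I}
\newcommand{\tilH}{\widetilde{H_A}}
\newcommand{\tilV}{\widetilde{V_A}}
\newcommand{\stV}{\widetilde V}
\newcommand{\unr}{\mathtt{unravel}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
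\newtheorem*{informaltheorem}{Theorem}

\begin{document}
\maketitle

\begin{abstract}
Almagor, Cadilhac and Shoham recently extended Simon's factorization theorem from words to forests: an $\mr$-aligned morphism into a finite semigroup $S$ admits decompositions of depth at most $4|S|-3$. Their proof develops a calculus of rotations, treats groups, simple semigroups and null semigroups separately, and combines these cases through Rees quotients.

We give a short, self-contained proof that needs none of these ingredients. We arrange the leaves of one binary decomposition into a tree whose paths have values in $S$, and cut this tree according to a colouring with $|J|$ colours for each $\mj$-class $J$. The proof covers arbitrary stable context sets and bases, and also gives the bound $2|S|-1$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Simon's factorization forest theorem~\cite{Simon} is a basic structural result about finite semigroups. Given a morphism from words to a finite semigroup $S$, it allows every word to be broken into letters in $O(|S|)$ rounds, where in a round each factor is split either in two, or into any number of factors with a common idempotent image.

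Almagor, Cadilhac and Shoham~\cite{ACS} proved a counterpart for the \emph{forest algebras} of Boja\'nczyk and Walukiewicz~\cite{BW}. There, a forest is split by plucking a subforest and leaving a marker, called a \emph{default hole}, in its place. Repeating this operation gives a \emph{binary decomposition}. A \emph{general decomposition} may perform many such operations at a single node, provided that the plucked subforests are disjoint (a \emph{centipede} node), or that all the contexts involved have one idempotent image (an \emph{idempotent} node). They show that the depth of general decompositions cannot be bounded for all morphisms, but that it can under a condition called \emph{$\mr$-alignment}. This paper gives a simpler proof of the latter result, with a better bound.

\begin{informaltheorem}[informal]
For an $\mr$-aligned morphism into a finite semigroup $S$, every decomposable forest has a general decomposition of depth at most $\min\{2|S|,\,4|S|-3\}$.
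\end{informaltheorem}

Much of the effort in~\cite{ACS} comes from considering, at each node, every step that can be completed to a full decomposition. To compare the sets of such steps at different nodes, one has to rotate decompositions and follow the default holes through each rotation. We instead fix \emph{one} binary decomposition and retain only its leaves. These fit into each other as the vertices of a tree, which we call the \emph{piece tree}. Plucking a subforest amounts to deleting an edge of this tree. Since edges can be deleted in any order, there is nothing to rotate.

It remains to cut the piece tree into single vertices in few rounds. The path from a vertex $x$ down to a vertex $y$ has a value $\sigma(x,y)\in S$, and we eliminate these values one $\mj$-class at a time. For a lowest remaining class $J$, we greedily mark vertices so that all paths between marks have values in $J$. By alignment, the values of such paths leaving a mark $x$ lie in a single $\mr$-class $R_x$. We colour $x$ by the pair $(\sigma(r,x),R_x)$, where $r$ is the root. There are $|J|$ colours, and a path between two marks of one colour evaluates to an idempotent determined by that colour. Each colour therefore costs one level of centipede nodes and one level of idempotent nodes. The argument is the same for every $\mj$-class, and the semigroup and the morphism stay fixed throughout.

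The algebraic ideas in this outline come from proofs of Simon's theorem for words~\cite{Simon,CL,ColForests,Kufleitner}. Two of these are especially close. Kufleitner~\cite{Kufleitner} factors a word greedily inside a $\mj$-class, and then runs nested inductions on pairs of $\ml$- and $\mr$-classes and on prefix values; our colours record both at once. Colcombet~\cite{ColForests} replaces factorization trees by labellings of positions with $|S|$ levels, called \emph{Ramsey splits}, and our colouring is essentially such a split. For trees, Colcombet~\cite{ColTrees} proved a \emph{forward} variant, from which Bonamy and Pilipczuk~\cite[Lemma~3.6]{BP} derived recursive partitions of edge-labelled trees into connected parts, much like our cuts. The forward variant yields sets of idempotents satisfying $ee'=e$, whereas an idempotent node requires a single idempotent. None of these results is invoked below. Our contribution is the reduction to the piece tree, together with the observation that alignment lets the colouring for words be defined at branching vertices.

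The paper is organized as follows. \Cref{sec:prelim,sec:augmented} fix the setting. \Cref{sec:binary} passes from binary decompositions to piece trees, and \cref{sec:general} passes back to general decompositions. The theorem is proved in \cref{sec:bounded}. In \cref{sec:discussion} we sharpen the bound to $2|S|-1$ and record two further consequences of the proof.

\section{Preliminaries}
\label{sec:prelim}

All trees are finite and rooted, and the \emph{depth} of a tree is the largest number of edges on a path from the root. We write $x<y$ when $x$ is a proper ancestor of $y$. An \emph{antichain} is a set containing no pair $x<y$.

\subparagraph*{Semigroups and Green's Relations}
Throughout, $S$ is a finite semigroup, and $S^1$ is $S$ with a unit adjoined if necessary. An element $e$ is \emph{idempotent} if $ee=e$; by finiteness, every element has an idempotent power. We write $u\le_\mj v$, $u\le_\ml v$ and $u\le_\mr v$ when $u$ belongs to $S^1vS^1$, $S^1v$ and $vS^1$, respectively. The associated equivalences are $\mj$, $\ml$ and $\mr$. Every $\mj$-class is a union of $\mr$-classes, and $\le_\mj$ partially orders the $\mj$-classes.

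The following classical facts (see, e.g.,~\cite{Howie}) are all the semigroup theory that the main theorem requires.

\begin{lemma}
\label{lem:green}
Let $J$ be a $\mj$-class of $S$.
\begin{enumerate}
\item Let $u\in J$ and $a\in S^1$. If $au\in J$ then $au\eqL u$, and if $ua\in J$ then $ua\eqR u$.
\item All $\mr$-classes contained in $J$ have the same size.
\item Let $s\in J$ and let $R\subseteq J$ be an $\mr$-class. At most one $t\in R$ satisfies $st=s$, and such a $t$ is idempotent.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item If $au\in J$, write $u=bauc$ with $b,c\in S^1$. Then $u=(ba)^nuc^n$ for all $n\ge1$. When $(ba)^n$ is idempotent, this gives $u=(ba)^nu\in S^1au$. The second claim is symmetric.
\item Let $u,v\in J$ and write $v=aub$. Since $v\le_\mj au\le_\mj u$, we have $au\in J$. By Item~1, $au\eqR v$, and $u=cau$ for some $c\in S^1$. Thus $w\mapsto aw$ maps the $\mr$-class of $u$ into that of $v$. It is injective, because $caw=w$ for all $w\in uS^1$. Now exchange $u$ and $v$.
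\item Suppose that $t,t'\in R$ and $st=st'=s$. By Item~1, $s\eqL t$, say $t=as$. Multiplying on the left by $a$ gives $tt=tt'=t$. Writing $t'=tb$, we get $t=tt'=ttb=tb=t'$.\qedhere
\end{enumerate}
\end{proof}

\subparagraph*{Forests and Contexts}
A \emph{forest} over an alphabet $A$ is a finite sequence of ordered $A$-labelled trees. We call its nodes \emph{positions}. We write $g+h$ for the concatenation of two forests, and $a(h)$ for the tree with root $a$ above the forest $h$. A \emph{context} is a forest in which exactly one leaf carries the extra label $\square$. For a context $C$ and a forest or context $h$, we obtain $C\cdot h$ by substituting $h$ for that leaf. The forests $H_A$ and the contexts $V_A$, with these operations, form the \emph{free forest algebra}~\cite{BW}.

\section{Augmented Forest Algebras}
\label{sec:augmented}

We recall the setting of~\cite{ACS}. For each $h\in H_A$ there is a new label $\square_h$, called a \emph{default hole}, which is allowed only at leaves. Let $\tilH$ and $\tilV$ be the sets of nonempty forests and of contexts, respectively, in which default holes may occur. We call a forest \emph{trivial} if it consists of one default hole and nothing else.

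The map $\unr$ substitutes $h$ for every occurrence of every $\square_h$, and $g\approx g'$ means that $\unr(g)=\unr(g')$. For $g\in\tilH$, the symbol $\square_g$ stands for $\square_{\unr(g)}$. Hence substituting $g$ for $\square_g$ in a forest or context does not change its $\approx$-class.

A \emph{stable context set} is a subsemigroup $\stV\subseteq\tilV$ that is a union of $\approx$-classes. As in~\cite{ACS}, a \emph{morphism} $\varphi\colon\stV\to S$ is a semigroup morphism that is constant on $\approx$-classes. We fix such $\stV$ and $\varphi$ from now on. Note that $\varphi^{-1}[e]$ is stable for every idempotent $e$.

\section{Binary Decompositions}
\label{sec:binary}

A \emph{step} on $g\in\tilH$ is a factorization $g=C\cdot h$, with $C\in\tilV$ and $h\in\tilH$, in which both the \emph{factor} $h$ and the \emph{residue} $C\cdot\square_h$ differ from $g$. The latter condition says exactly that the factor and the residue are nontrivial. Indeed, $h=g$ holds iff $C=\square$, that is, iff the residue is trivial, and $C\cdot\square_h=g$ holds iff $h$ is trivial.

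\begin{definition}[Binary Decomposition~\cite{ACS}]
A \emph{binary decomposition} of $f\in\tilH$ is a binary tree whose nodes carry forests, with $f$ at the root. Each inner node $x$ performs a step on its forest. Its child $x0$ carries the residue, and its child $x1$ carries the factor.
\end{definition}

\subsection{References and Stability}

A step distributes the positions of its forest between the factor and the residue, and \emph{creates} one new position, labelled $\square_h$. We let positions keep their identity as they are passed down a decomposition; in~\cite{ACS} the same tracking is expressed through addresses.

A node $y$ \emph{references} $x1$ if the forest of $y$ contains the position created at $x$. Relabelling that position by $\square$ in the forest of $y$ gives the \emph{linking context} of the reference. The reference is \emph{inherited} if $y$ is of the form $z1$. Default holes that are already present at the root give rise to no references.

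\begin{definition}[Stability and Decomposability~\cite{ACS}]
A binary decomposition is \emph{stable over $\stV$} if all its linking contexts lie in $\stV$. A forest is \emph{decomposable by $\stV$ to} a set $B\subseteq\tilH$, called a \emph{basis}, if it has a binary decomposition that is stable over $\stV$ and whose leaves carry forests from $B$.
\end{definition}

\subsection{Piece Trees}

We now record how the leaves of a decomposition fit together, while forgetting the order in which they were separated.

\begin{definition}[Piece Tree]
A \emph{piece tree} is a tree $T$ in which each vertex $x$ carries a nontrivial forest $p_x\in\tilH$, its \emph{piece}. Each child $y$ of $x$ is assigned a position of $p_x$ labelled $\square_{p_y}$, its \emph{slot}, and distinct children have distinct slots. We require that the context $C_y$, obtained from $p_x$ by relabelling the slot of $y$ by $\square$, lies in $\stV$.
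\end{definition}

A \emph{region} is a nonempty connected set $U$ of vertices of $T$, and its \emph{root} is its topmost vertex $r$. The forest $f_U$ is assembled from $p_r$ by substituting $p_y$ for the slot of $y$, for every $y\in U\setminus\{r\}$. Its positions are those of the pieces in $U$, except for the slots that were filled. We have $f_U\approx p_r$. Moreover, $f_U$ is nontrivial, since these substitutions neither remove a letter of $A$ nor decrease the number of positions.

\begin{example}
The forest $a(b+c(d))$ equals $f_T$ for the following piece tree. The root carries $a(\square_{b+c(d)})$. Its only child carries $\square_b+\square_{c(d)}$ and has two children, which carry $b$ and $c(\square_d)$. The latter has a child carrying $d$. Removing both leaves of $T$ gives a region $U$ with $f_U=a(\square_b+c(\square_d))$.
\end{example}

\begin{lemma}
\label{lem:pieces}
Let $\tau$ be a binary decomposition of a nontrivial forest $f$, stable over $\stV$. The forests at the leaves of $\tau$ are the pieces of a piece tree $T$ with $f_T=f$.
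\end{lemma}
\begin{proof}
We use induction on $\tau$, with the equality $f_T=f$ understood position by position. If $\tau$ is a leaf, take one vertex with piece $f$.

Otherwise, let $f=C\cdot h$ be the first step, and let $q$ be the position it creates. The subtrees of $\tau$ at $0$ and $1$ decompose nontrivial forests. They are stable, because their linking contexts are linking contexts of $\tau$. By induction we obtain piece trees $T_0,T_1$ with $f_{T_0}=C\cdot\square_h$ and $f_{T_1}=h$.

Being a position of $f_{T_0}$, the position $q$ lies in some piece $p_x$ of $T_0$ and is not a slot there. Let $y$ be the root of $T_1$. Since $h\approx p_y$, the label of $q$ is $\square_{p_y}$. Form $T$ by making $y$ a child of $x$, with slot $q$. The leaf of $\tau$ that carries $p_x$ references the node $1$ with linking context $C_y$, so $C_y\in\stV$. Finally, $f_T$ results from $C\cdot\square_h$ by substituting $h$ for $q$, so $f_T=f$.
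\end{proof}

For vertices $x<y$ of a piece tree, joined by the path $x=x_0,x_1,\dots,x_k=y$, define
\[
\sigma(x,y)=\varphi(C_{x_1}\cdots C_{x_k}).
\]
Then $\sigma(x,y)\,\sigma(y,z)=\sigma(x,z)$ whenever $x<y<z$. The next lemma shows that deleting an edge from a region is a step, and that $\sigma$ gives the value of its context.

\begin{lemma}
\label{lem:regions}
Let $U$ be a region with root $r$.
\begin{enumerate}
\item Suppose that $y\notin U$ has its parent in $U$. Let $f_U[y\mapsto\square]$ be $f_U$ with the slot of $y$ relabelled by $\square$. This context lies in $\stV$, and its image under $\varphi$ is $\sigma(r,y)$.
\item Suppose that $y\in U\setminus\{r\}$. Let $U_y=\{z\in U: y\le z\}$ and $W=U\setminus U_y$. Then $f_U=f_W[y\mapsto\square]\cdot f_{U_y}$ is a step. Its residue is $f_W$, and the position it creates is the slot of $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
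\item Let $r=x_0,\dots,x_k=y$ be the path from $r$ to $y$. If $U=\{x_0,\dots,x_{k-1}\}$, the context is exactly $C_{x_1}\cdots C_{x_k}$. Each further vertex $z$ of $U$ substitutes $p_z$ for a default hole $\square_{p_z}$. Hence in general $f_U[y\mapsto\square]\approx C_{x_1}\cdots C_{x_k}$, and both $\stV$ and $\varphi$ respect $\approx$.
\item To get the equality, assemble $f_U$ by filling the slot of $y$ last. This slot is labelled $\square_{p_y}=\square_{f_{U_y}}$, so the residue is $f_W$, with the slot as its new position. Both $f_W$ and $f_{U_y}$ are nontrivial, as $W$ and $U_y$ are regions.\qedhere
\end{enumerate}
\end{proof}

\section{General Decompositions}
\label{sec:general}

\begin{definition}[General Decomposition~\cite{ACS}]
A \emph{general decomposition} of $f\in\tilH$ is a tree whose nodes carry forests, with $f$ at the root. For every inner node, its children correspond bijectively, preserving forests, to the leaves of some binary decomposition $\tau$ of its forest, and one of the following holds.\footnote{In~\cite{ACS} nodes also store a context, which is just $\square$ at the root and at the children of $\nodeI$- and $\nodeC$-nodes. Also, $\square$ is adjoined there to $\varphi^{-1}[e]$; this has no effect, since no linking context equals $\square$.}
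\begin{itemize}
\item \emph{Binary node} ($\nodeB$): $\tau$ is a single step, with context in $\stV$.
\item \emph{Idempotent node} ($\nodeI$): $\tau$ is stable over $\varphi^{-1}[e]$ for some idempotent $e\in S$.
\item \emph{Centipede node} ($\nodeC$): every node $x1$ of $\tau$ is a leaf, and $\tau$ has no inherited references.
\end{itemize}
The decomposition is \emph{full over $B$} if its leaves carry forests from $B$.
\end{definition}

The \emph{decomposition bound} $\norm{\varphi}$ is the least $d\in\mathbb N\cup\{\infty\}$ such that, for every basis $B$, every forest decomposable by $\stV$ to $B$ has a general decomposition of depth at most $d$ that is full over $B$.

Idempotent and centipede nodes are easy to produce from a piece tree. Let $U$ be a region with root $r$, and let $X\subseteq U\setminus\{r\}$. To \emph{cut $U$ at $X$} is to delete the edge between each vertex of $X$ and its parent. The resulting \emph{parts} are regions, and their roots are the vertices of $X\cup\{r\}$.

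\begin{definition}[$\nodeC$-Cuts and $\nodeI$-Cuts]
For $X\neq\emptyset$, the cut of $U$ at $X$ is
\begin{itemize}
\item a \emph{$\nodeC$-cut} if $X$ is an antichain;
\item an \emph{$\nodeI$-cut} if there is an idempotent $e$ with $\sigma(x,y)=e$ for all $x<y$ in $X\cup\{r\}$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:cuts}
If a $\nodeC$-cut (resp.\ an $\nodeI$-cut) divides $U$ into parts $W_0,\dots,W_k$, then a node carrying $f_U$ with children carrying $f_{W_0},\dots,f_{W_k}$ is a $\nodeC$-node (resp.\ an $\nodeI$-node).
\end{lemma}
\begin{proof}
Delete the edges of the cut one at a time, in any order. By \cref{lem:regions}(2), this gives a binary decomposition $\tau$ of $f_U$ with leaves $f_{W_0},\dots,f_{W_k}$, whose created positions are the slots of the vertices of $X$. Every node of $\tau$ carries $f_W$ for a region $W$ with root $x\in X\cup\{r\}$. Its linking contexts have the form $f_W[y\mapsto\square]$, where $y\in X\setminus W$ has its parent in $W$. By \cref{lem:regions}(1), such a context lies in $\stV$ and has image $\sigma(x,y)$. For an $\nodeI$-cut this image is $e$, as required.

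If $X$ is an antichain, then for $y\in X$ the region $U_y$ contains the parent of no vertex of $X$. So the step that deletes the edge above $y$ has factor $f_{U_y}$, this factor is never split again, and it contains no created position. These are the conditions for a $\nodeC$-node.
\end{proof}

Given a family of disjoint regions, a \emph{round} applies at most one $\nodeC$-cut or $\nodeI$-cut to each of them, and replaces each region that was cut by its parts. Making one inner node per cut, we obtain the following.

\begin{corollary}
\label{cor:rounds}
If a piece tree $T$ with pieces in $B$ can be cut into single vertices in $d$ rounds, then $f_T$ has a general decomposition of depth at most $d$ that is full over $B$.
\end{corollary}

\section{Bounded Decompositions}
\label{sec:bounded}

\subsection{\texorpdfstring{$\mr$}{R}-Alignment}

\begin{definition}[$\mr$-Aligned Morphism~\cite{ACS}]
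The morphism $\varphi$ is \emph{$\mr$-aligned} if, whenever $C_1\cdot f_1=C_2\cdot f_2$ for $f_1,f_2\in\tilH$ and distinct $C_1,C_2\in\stV$ with $\varphi(C_1)\eqJ\varphi(C_2)$, we have $\varphi(C_2)=\varphi(C_1)\,u$ for some $u\eqJ\varphi(C_1)$.
\end{definition}

We use alignment only through the following consequence.

\begin{lemma}
\label{lem:aligned}
Let $\varphi$ be $\mr$-aligned, and let $x<y$ and $x<z$ in a piece tree. If $\sigma(x,y)\eqJ\sigma(x,z)$, then $\sigma(x,y)\eqR\sigma(x,z)$.
\end{lemma}
\begin{proof}
Let $U$ consist of $x$ and its descendants. \Cref{lem:regions} gives two steps on $f_U$ whose contexts lie in $\stV$ and have images $\sigma(x,y)$ and $\sigma(x,z)$. If the contexts are equal, so are the images. Otherwise, apply alignment in both directions.
\end{proof}

The bound $4|S|-3$ in the next statement is the main theorem of~\cite{ACS}.

\begin{theorem}
\label{thm:main}
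Every $\mr$-aligned morphism $\varphi\colon\stV\to S$ into a finite semigroup satisfies $\norm{\varphi}\le\min\{2|S|,\,4|S|-3\}$.
\end{theorem}

\subsection{Decomposition over a \texorpdfstring{$\mj$}{J}-Class}

Say that a $\mj$-class \emph{occurs} in a region $U$ if it contains $\sigma(x,y)$ for some $x<y$ in $U$.

\begin{lemma}
\label{lem:class}
Let $\varphi$ be $\mr$-aligned, let $J$ be a $\mj$-class, and let $U$ be a region in which no $\mj$-class strictly below $J$ occurs. Then $2|J|$ rounds suffice to cut $U$ into regions in which $J$ does not occur.
\end{lemma}
\begin{proof}
Let $r$ be the root of $U$. For $x\le x'<y$ in $U$ we have $\sigma(x,y)\le_\mj\sigma(x',y)$, so the hypothesis gives
\begin{equation}
\label{eq:extend}
\sigma(x',y)\in J\implies\sigma(x,y)\in J.
\end{equation}

\subparagraph*{Marking.}
Mark $r$, and visit the other vertices of $U$ from the top down. Mark $y$ if $\sigma(x,y)\in J$, where $x$ is the nearest marked proper ancestor of $y$. Let $M$ be the set of marked vertices. By~\eqref{eq:extend}, we have $\sigma(x,y)\in J$ for all $x<y$ in $M$.

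It suffices to cut $U$ at $M\setminus\{r\}$. Indeed, suppose that $\sigma(x',y)\in J$ for some $x'<y$ in a part of this cut, and let $x$ be the root of that part. Then $y$ is unmarked and $x$ is its nearest marked ancestor. But $\sigma(x,y)\in J$ by~\eqref{eq:extend}, contrary to the marking rule.

\subparagraph*{Colouring.}
For each $x\in M$, \cref{lem:aligned} provides an $\mr$-class $R_x\subseteq J$ that contains $\sigma(x,y)$ for all marked $y>x$. (If there is no such $y$, choose any $\mr$-class in $J$.) Give each $x\in M\setminus\{r\}$ the colour
\[
\bigl(\sigma(r,x),\,R_x\bigr).
\]
The first coordinate belongs to $R_r$, and the second is one of the $\mr$-classes in $J$. By \cref{lem:green}(2) there are $|J|/|R_r|$ such classes, so there are at most $|J|$ colours.

If $x<y$ both have colour $(s,R)$, then $\sigma(x,y)\in R$ and
\[
s\,\sigma(x,y)=\sigma(r,x)\,\sigma(x,y)=\sigma(r,y)=s.
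\]
By \cref{lem:green}(3), $\sigma(x,y)$ is an idempotent that depends only on the colour.

\subparagraph*{Cutting.}
Treat the colours in any order, spending two rounds on each. Let $W$ be a region present when the turn of a colour comes, and let $X$ be the set of vertices of that colour in $W$. The root of $W$ is not in $X$, since it either is $r$ or has an earlier colour. If $X$ is empty, leave $W$ alone.

In the first round, cut $W$ at the topmost vertices of $X$. They form an antichain, so this is a $\nodeC$-cut. Every other vertex of $X$ now lies in a part whose root belongs to $X$. In the second round, cut each such part at its non-root vertices in $X$, if there are any. These vertices and the root all have the same colour, so this is an $\nodeI$-cut.

After at most $2|J|$ rounds, $U$ has been cut exactly at $M\setminus\{r\}$.
\end{proof}

\subsection{Decomposition over the Whole Semigroup -- Main Theorem}

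\begin{proof}[Proof of \cref{thm:main}]
Let $f$ be decomposable by $\stV$ to a basis $B$. If $f$ is trivial then it admits no step, so $f\in B$ and depth $0$ suffices. Otherwise, \cref{lem:pieces} gives a piece tree $T$ with $f_T=f$ and all pieces in $B$.

List the $\mj$-classes as $J_1,\dots,J_m$, with each class appearing after all those strictly below it. Start with the single region $T$ and, for $i=1,\dots,m$, apply \cref{lem:class} with $J_i$ to all current regions in parallel. A class that does not occur in a region does not occur in its parts. Hence after stage $i$ none of $J_1,\dots,J_i$ occurs in any region, which gives the hypothesis for stage $i+1$. At the end no class occurs at all, so every region is a single vertex. We have used at most $\sum_i2|J_i|=2|S|$ rounds, and \cref{cor:rounds} yields $\norm{\varphi}\le2|S|$.

If $|S|\ge2$, then $2|S|\le4|S|-3$. If $|S|=1$, then cutting $T$ at all its non-root vertices, if there are any, is a single $\nodeI$-cut. So in this case $\norm{\varphi}\le1=4|S|-3$.
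\end{proof}

The statement for forest algebras concerns the \emph{standard basis} $B_A$, which consists of the forests $a$, $a(\square_h)$ and $\square_g+\square_h$ for $a\in A$ and $g,h\in H_A$.

\begin{corollary}
\label{cor:forest}
Let $\beta\colon V_A\to V$ be the context component of a morphism into a finite forest algebra $(H,V)$, and suppose that $\beta\circ\unr$ is $\mr$-aligned. Then every nonempty $f\in H_A$ has a general decomposition of depth at most $\min\{2|V|,\,4|V|-3\}$ that is full over $B_A$.
\end{corollary}
\begin{proof}
Take $\stV=\tilV$, over which every binary decomposition is stable. By induction, $f$ is decomposable to $B_A$: a single letter is in $B_A$, from $a(h)$ we pluck $h$, and from $g+h$ we pluck $g$ and then $h$, where $g$ and $h$ are nonempty. Now apply \cref{thm:main}.
\end{proof}

\section{Additional Results and Discussion}
\label{sec:discussion}

\subparagraph*{A Sharper Bound}
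Choosing the first colour with care saves a round in each $\mj$-class.

\begin{proposition}
If $\varphi$ is $\mr$-aligned and $S$ has $m$ $\mj$-classes, then $\norm{\varphi}\le2|S|-m\le 2|S|-1$.
\end{proposition}
\begin{proof}
We show that $2|J|-1$ rounds suffice in \cref{lem:class}. If $J$ contains no idempotent, then the vertices of each colour form an antichain, so $|J|$ rounds suffice. Otherwise we use a standard fact~\cite[Chapter~2]{Howie}: if a $\mj$-class of a finite semigroup contains an idempotent, then so does each of its $\mr$-classes. Let $e\in R_r$ be idempotent, and treat the colour $(e,R_r)$ first. Every $y$ of this colour has $\sigma(r,y)=e$. For $x<y$ of this colour, $\sigma(x,y)$ is the unique $t\in R_r$ with $et=e$, namely $e$. Thus this colour needs at most one round, consisting of an $\nodeI$-cut of $U$. At most $|J|-1$ colours remain.
\end{proof}

For a group $G$ this is the bound $2|G|-1$ that~\cite{ACS} obtains by a separate argument.

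\subparagraph*{A Weaker Hypothesis}
The proof of \cref{lem:aligned} never uses the requirement $u\eqJ\varphi(C_1)$. In~\cite{ACS} that requirement serves to preserve alignment when the semigroup is changed, which we never do. Our bounds therefore hold as soon as
\[
C_1\cdot f_1=C_2\cdot f_2\ \text{ and }\ \varphi(C_1)\eqJ\varphi(C_2)\quad\implies\quad\varphi(C_1)\eqR\varphi(C_2).
\]
This covers, for instance, every morphism into a finite commutative semigroup. It is strictly weaker than $\mr$-alignment. To see this, let $\varphi(C)$ count the letters of $\unr(C)$ in the monoid $\{0,1,2\}$ with addition truncated at $2$. The forest $a+a$ factors through both $a+\square$ and $\square+a$. Both contexts have image $1$, whose $\mj$-class is $\{1\}$, and $1+1\ne1$.

\subsection{Discussion}

The authors of~\cite{ACS} point out that their proof does not evidently give an efficient way to compute a decomposition. The construction above does. For a fixed $S$, suppose that we are given a piece tree and the values $\varphi(C_y)$. The marking, the colouring and each round take a constant number of traversals, so all the cuts are found in linear time. In the setting of \cref{cor:forest}, a forest with $n$ positions has a piece tree with fewer than $2n$ vertices, and the values $\varphi(C_y)$ come from one bottom-up evaluation in $(H,V)$. For a fixed morphism, the decomposition is thus computable in time $O(n)$, with each forest $f_U$ represented by its region $U$.

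We do not know whether the factor $2$ in the depth bound is optimal.

\end{document}
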